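# The growth rate of curves and surfaces in an isotropic Brownian flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L_t$ be the $m$-dimensional volume of a compact $m$-dimensional submanifold of $\mathbb R^d$ transported by an isotropic Brownian flow. Its mean is $L_0e^{\gamma_mt}$ for an explicit constant $\gamma_m$. Vadlamani and Adler conjectured that $t^{-1}\log L_t\to\gamma_{d-1}$ for hypersurfaces in a volume preserving flow. We prove that this fails for every planar flow: almost surely, the length of a curve is exponentially smaller than its mean. We then prove the conjecture for every volume preserving flow once $d$ exceeds an absolute constant, and for a class of Kraichnan flows in each dimension $d\ge3$. In these cases $L_t/\mathbb EL_t$ has a strictly positive limit. We also show that, in any dimension, the length of a curve grows at a rate strictly larger than the top Lyapunov exponent whenever that exponent is positive.

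## 1. Introduction

Let $d\ge2$, and let $V(t,x)$ be a centred Gaussian vector field on $\mathbb R^d$ which is Brownian in time and whose law is invariant under rigid motions. Moving every point along $V$ produces a flow of diffeomorphisms $(\phi_t)_{t\ge0}$. It is called an isotropic Brownian flow, or a smooth Kraichnan flow. Given a compact submanifold $M$ of dimension $m$, denote by $L_t$ the $m$-dimensional volume of $\phi_t(M)$. Our aim is to compare the almost sure growth of $L_t$ with that of its mean $\mathbb EL_t=L_0e^{\gamma_mt}$.

We first describe the results for curves. Let $\lambda<\gamma_1$ be the top Lyapunov exponent. The known bounds are
$$
\lambda\le\liminf_{t\to\infty}\frac{\log L_t}{t}\le\limsup_{t\to\infty}\frac{\log L_t}{t}\le\gamma_1\qquad\text{almost surely.}\tag{1.1}
$$
We prove that the last inequality is strict for every planar flow (Theorem 2.1), and that the first is strict whenever $\lambda>0$ (Theorem 2.2). In contrast, $e^{-\gamma_1t}L_t$ has a strictly positive limit for every flow in high dimension (Theorem 2.3), and for a class of flows in each dimension $d\ge3$ (Theorem 2.4). The last two results also cover hypersurfaces in volume preserving flows.

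The stretching of material lines and surfaces has been studied since Batchelor [1]. For isotropic Brownian flows, the Lyapunov exponents and the law of an infinitesimal element were found by Le Jan [14] and by Baxendale and Harris [3]. The bounds (1.1) follow from Jensen's inequality and the martingale property of $e^{-\gamma_1t}L_t$. See Dimitroff [9] and Baxendale and Dimitroff [2, Section 7], who also treat shrinking curves when $\lambda<0$.

Vadlamani and Adler [18] computed the mean Lipschitz–Killing curvatures of a hypersurface in a volume preserving flow. They conjectured that the logarithmic growth rate of each curvature converges in $L^1$ to that of its mean. For the area, which is the only non-constant case when $d=2$, the conjecture reads
$$
t^{-1}\log L_t\longrightarrow\gamma_{d-1}\quad\text{in }L^1.\tag{1.2}
$$
More recently, Lester and Dentz [16] argued heuristically that lines in random flows eventually grow at the other end of the range (1.1), namely at rate $\lambda$. Our results disprove (1.2) in the plane and prove it in high dimension. They also exclude the rate $\lambda$ for all isotropic Brownian flows with $\lambda>0$.

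The dependence on the dimension resembles that for directed polymers, and several of our tools come from that theory. These are the second moment method of Bolthausen [5], the overlap and square root arguments of Liggett [17, Chapter IX], Carmona and Hu [6] and Comets, Shiga and Yoshida [7], and the coarse graining of Comets and Vargas [8] and Lacoin [13]. Exponential decay for planar polymers was proved in [13] by a change of measure; see Berger, Caravenna and Turchi [4] for sharp results. Tilting by the norm cocycle and duality by matrix inversion are used for branching random walks on $\mathrm{GL}(d,\mathbb R)$ by Grama, Mentemeier and Xiao [11]. The versions needed here are proved below.

A flow differs from a polymer in two ways. First, the same noise produces both the paths and their weights, and its spatial correlations need not be integrable. In the plane we therefore obtain the overlap bound from the second Wiener chaos, and replace the change of measure by a self-duality of length. Second, there is no temperature that could be taken large. For $d\ge3$ we have to construct supersolutions for the weighted two-point motion.

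## 2. The setup and main results

### 2.1. Notation and assumptions

Write $V(t,x)=\sum_\alpha V_\alpha(x)B^\alpha_t$, where the $B^\alpha$ are independent Brownian motions with filtration $(\mathscr F_t)$, and
$$
\sum_\alpha V_\alpha(x)V_\alpha(x')^\top=b(x-x').
$$
The following condition is assumed throughout.

**A1.** *The covariance $b$ is non-zero, is of class $C^4$, tends to $0$ at infinity, and satisfies $b(Oz)=Ob(z)O^\top$ for every orthogonal matrix $O$.*

The Itô equation $d\phi_t(x)=V(dt,\phi_t(x))$ then defines a flow of $C^1$ diffeomorphisms with stationary independent increments [12, Theorem 4.6.5]. We have $b(0)=\kappa I$ with $\kappa>0$. Setting $r=|z|$ and $\hat z=z/r$, we can write
$$
D(z):=b(0)-b(z)=D_L(r)\,\hat z\hat z^\top+D_N(r)\,(I-\hat z\hat z^\top).
$$
Let $\beta_L=D_L''(0)$ and $\beta_N=D_N''(0)$, which are both positive, and put
$$
\lambda=\tfrac12\big((d-1)\beta_N-\beta_L\big),\qquad \gamma_m=\tfrac12m(d-m)\beta_N .
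$$
Let $M$ be a compact $C^1$ submanifold of dimension $m\in\{1,\dots,d-1\}$, possibly with boundary. We set
$$
W_t=e^{-\gamma_mt}L_t/L_0 .
$$
The letters $c,C$ denote positive constants which may change from line to line.

Some of the results require the flow to preserve volume.

**A2.** *The field $V$ is divergence free.*

The last condition describes mixtures of Gaussian eddies. Define $b_0^{ij}(z)=\frac1{d-1}(\partial_i\partial_j-\delta_{ij}\Delta)e^{-|z|^2/2}$.

**A3.** *There is a probability measure $\nu$ on $(0,\infty)$ with $\int(\ell^{-2}+\ell^3)\,\nu(d\ell)<\infty$ such that $b(z)=\int\ell^2b_0(z/\ell)\,\nu(d\ell)$.*

Condition A3 implies A1 and A2. It also gives $\beta_L=1$, which only fixes the unit of time.

### 2.2. Results for lengths and areas

Our first result concerns the plane. It requires neither incompressibility nor any rate of decay of $b$.

**Theorem 2.1.** *Let $d=2$ and $m=1$. There is $\varepsilon>0$, depending only on $b$, such that for every curve $M$,*
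$$
\limsup_{t\to\infty}\frac{\log L_t}{t}\le\gamma_1-\varepsilon\qquad\text{almost surely.}
$$

Hence (1.2) fails for every planar flow, even in probability. The next result improves the lower bound in (1.1).

**Theorem 2.2.** *Let $d\ge2$, $m=1$ and $\lambda>0$. There is $\varepsilon>0$, depending only on $b$, such that for every curve $M$,*
$$
\liminf_{t\to\infty}\frac{\log L_t}{t}\ge\lambda+\varepsilon\qquad\text{almost surely.}
$$

For a planar flow satisfying A2, the lower and upper growth rates thus lie strictly between $\lambda$ and $\gamma_1=3\lambda/2$.

We say that *$m$-volumes grow regularly* if both of the following hold for every $M$ of dimension $m$:

- $W_t$ converges almost surely and in $L^2$ to an almost surely strictly positive limit;
- $t^{-1}\log L_t\to\gamma_m$ almost surely and in $L^1$.

**Theorem 2.3.** *There is an absolute constant $d_0$ such that, for $d\ge d_0$, lengths grow regularly in every isotropic Brownian flow. If A2 also holds, then $m$-volumes grow regularly for all $1\le m\le d-1$. In particular, (1.2) holds.*

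**Theorem 2.4.** *For each $d\ge3$ there is $\varepsilon_d>0$ with the following property. Assume A3 and*
$$
\sup_{\ell>0}\nu([\ell,2\ell])\le\varepsilon_d .\tag{2.1}
$$
*Then $m$-volumes grow regularly for $m=1$ and $m=d-1$. For $d\ge8$, condition (2.1) can be omitted.*

For example, take $\nu(d\ell)$ proportional to $\ell^{\xi-3}d\ell$ on $[1,\ell_*]$, with $0<\xi<2$. This is a Kraichnan covariance with exponent $\xi$, viscous scale $1$ and integral scale $\ell_*$. It satisfies (2.1) when $\xi$ is close to $2$ and $\ell_*$ is large. So the plane is the only dimension in which (1.2) fails for all flows.

We do not prove that $t^{-1}\log L_t$ converges in the plane. For $3\le d<d_0$, we do not decide (1.2) outside the class of Theorem 2.4. The lower order Lipschitz–Killing curvatures, which are signed, are not considered.

## 3. Preliminaries

### 3.1. The spectral representation and the linearized flow

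By Yaglom's theorem ([19]; see also [2, Sections 2 and 3]),
$$
b(z)=\int nn^\top e^{ik\cdot z}\,F(d\omega),\qquad\omega=(k,n),\qquad\int(1+|k|^4)\,dF<\infty .
$$
Here $F$ is a mixture of *shells*. In a shell, $k$ is uniform on a sphere of positive radius centred at $0$. The vector $n$ is either a uniform unit vector orthogonal to $k$ (a solenoidal shell) or $k/|k|$ (a potential shell). Under A2 only solenoidal shells occur.

Put $U_\omega(x)=ne^{ik\cdot x}$. Let $\Lambda,\Lambda'$ be complex linear functionals which integrate a vector field and its derivatives of order at most two against finite measures. Then
$$
\sum_\alpha\Lambda(V_\alpha)\overline{\Lambda'(V_\alpha)}=\int\Lambda(U_\omega)\overline{\Lambda'(U_\omega)}\,F(d\omega).\tag{3.1}
$$
Since $b$ is real, the same identity holds with $\bar U_\omega$ in place of $U_\omega$.

Let $x_t=\phi_t(x)$ and $A_t=\int_0^t\nabla V(ds,x_s)$, so that $d\nabla\phi_t(x)=dA_t\,\nabla\phi_t(x)$. Since $\nabla b(0)=0$, the processes $x_t$ and $A_t$ are independent Brownian motions. The first has covariance $\kappa tI$, and the second satisfies
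$$
d\langle A_{ik},A_{jl}\rangle=\Big(\beta_N\delta_{ij}\delta_{kl}+\tfrac12(\beta_L-\beta_N)(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})\Big)dt.\tag{3.2}
$$

Let $\zeta=(x,\Pi)$, where $\Pi$ is the orthogonal projection onto an $m$-plane. Let $\zeta_t=(x_t,\Pi_t)$ be its image under the flow, and let $J_t(\zeta)$ be the $m$-dimensional Jacobian of $\phi_t$ at $\zeta$. Itô's formula gives (see [14, 18])
$$
dw_t=w_t\operatorname{tr}(\Pi_t\,dA_t),\qquad\text{where }w_t(\zeta)=e^{-\gamma_mt}J_t(\zeta).\tag{3.3}
$$
By isotropy, $\int\operatorname{tr}(\Pi_t\,dA_t)$ is a multiple of a Brownian motion. Its variance per unit time is $\beta_L$ when $m=1$.

### 3.2. The first moment formula

For a measure $\mu$ on the space of pairs $\zeta$, define
$$
\mu_t(f)=\int w_t(\zeta)f(\zeta_t)\,\mu(d\zeta),\qquad Z^\mu_t=\mu_t(1).
$$
If $\mu$ is finite, $Z^\mu$ is a continuous martingale. Given $\mathscr F_s$, the process $(\mu_{s+t})_{t\ge0}$ has the law of the process started from $\mu_s$. Let $\mu^M$ be the law of $(x,T_xM)$ for a uniform point $x\in M$. The area formula gives $W_t=Z_t^{\mu^M}$.

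When $m=1$, we represent the line by a vector $e$ in the unit sphere $\mathbb S$, and abbreviate $\mu(Q\times\mathbb S)$ to $\mu(Q)$. By (3.2), the components of $dA\,e$ parallel and orthogonal to $e$ are uncorrelated. It follows that $x_t$, $e_t$ and $w_t$ are independent, and that $e_t$ is a spherical Brownian motion. Thus
$$
\mathbb E\mu_t(f)=\mu(P_tf),\qquad P_t=\exp\Big(\tfrac t2(\kappa\Delta_x+\beta_N\Delta_e)\Big).\tag{3.4}
$$

### 3.3. The two-point operator

Take $\zeta,\zeta'$ with $z=x-x'\neq0$. Define the operator $\mathcal G$ by requiring that
$$
w_tw'_tH(z_t,\Pi_t,\Pi'_t)-\int_0^tw_sw_s'\,\mathcal GH(z_s,\Pi_s,\Pi_s')\,ds
$$
be a local martingale for every $H$ of class $C^2$ on $\{z\ne0\}$.

For a radial function $h(r)$, Itô's formula and (3.1) give
$$
\mathcal Gh=\mathcal Ah+(\Theta+\Theta')h'+\Gamma h,\qquad \mathcal Ah=D_Lh''+(d-1)D_N\frac{h'}r .\tag{3.5}
$$
Here $\mathcal A$ is the generator of the distance $r_t=|z_t|$. With $g=n\cdot\Pi k$ and $g'=n\cdot\Pi'k$, the other coefficients are
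$$
\Gamma=\int gg'\cos(k\cdot z)\,dF,\qquad\Theta=\int(n\cdot\hat z)\,g\sin(k\cdot z)\,dF,\tag{3.6}
$$
and $\Theta'$ is defined with $g'$ in place of $g$. Finally, put
$$
\Sigma=D_L+(d-1)D_N=\int(1-\cos(k\cdot z))\,dF .
$$
Then
$$
\mathcal Ar^{-p}=p\,r^{-p-2}\big((p+2)D_L-\Sigma\big).\tag{3.7}
$$

## 4. An overlap inequality and duality

In this section $m=1$. For $y\in\mathbb Z^d$, let $Q_y=y+[0,1)^d$.

### 4.1. The overlap inequality

The first Wiener chaos of $Z^\pi$ can vanish, for instance under A2 when the directions are uniformly distributed. The following estimate therefore uses the second chaos.

**Proposition 4.1.** *There are $\tau,a>0$ such that, for every probability measure $\pi$ on $\mathbb R^d\times\mathbb S$,*
$$
\mathbb E\sqrt{Z_\tau^\pi}\le1-a\sum_y\pi(Q_y)^2 .
$$

*Proof.* Write $Z=Z^\pi_\tau$, where $\tau$ will be chosen below. Let $Y$ be the projection of $Z$ onto the second chaos, and let $\sigma=\|Y\|_2$. Hypercontractivity gives $\|Y\|_4\le3\sigma$, and (3.3) gives $\mathbb EZ^2\le e^{\beta_L\tau}$. Hence
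$$
\sigma^2=\mathbb E[(Z-1)Y]\le\|\sqrt Z-1\|_2\,\|\sqrt Z+1\|_4\,\|Y\|_4\le6e^{\beta_L\tau/4}\sigma\,\|\sqrt Z-1\|_2 .
$$
Since $\|\sqrt Z-1\|_2^2=2(1-\mathbb E\sqrt Z)$, it suffices to prove that
$$
\sigma^2\ge c\sum_y\pi(Q_y)^2 .\tag{4.1}
$$

*The kernel of $Y$.* For a vector field $U$, set
$$
\mathcal D_Uf=U\cdot\nabla_xf+(\nabla U\,e)\cdot\nabla_ef+(e\cdot\nabla U\,e)f,
$$
where $\nabla_e$ is the spherical gradient. Apply Itô's formula to $w_s\,P_{t-s}f(\zeta_s)$. For $f\in C_b^1$ this gives
$$
\pi_t(f)=\pi(P_tf)+\sum_\alpha\int_0^t\pi_s(\mathcal D_{V_\alpha}P_{t-s}f)\,dB_s^\alpha .
$$
Iterating this identity yields the chaos expansion, as in [15]. By the Itô isometry and (3.1),
$$
\sigma^2=\iint_{0<s<t<\tau}\iint\big|\pi\big(P_s\mathcal D_{\bar U_{\omega'}}P_{t-s}\mathcal D_{U_\omega}1\big)\big|^2F(d\omega)F(d\omega')\,ds\,dt .\tag{4.2}
$$

We have $\mathcal D_{U_\omega}1=ig\,e^{ik\cdot x}$ with $g=(k\cdot e)(n\cdot e)$. Therefore
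$$
\mathcal D_{\bar U_{\omega'}}P_u\mathcal D_{U_\omega}1=e^{i(k-k')\cdot x}\,\Phi(\omega,\omega',u;e),
$$
where $\Phi$ is a polynomial of degree at most four in $e$, with coefficients continuous in $(\omega,\omega',u)$. Using $\nabla_eg=(n\cdot e)k+(k\cdot e)n-2ge$, we find
$$
\Phi(\omega,\omega,0;e)=-(n\cdot k)g+(k\cdot e)\,n\cdot\nabla_eg+g^2=(k\cdot e)^2\big(1-(n\cdot e)^2\big).\tag{4.3}
$$

Expand $\Phi=\sum_{j}\Phi_jY_j$ as a finite sum of real spherical harmonics, with $Y_0=1$ and $|Y_j|\le1$. By (4.3), $\Phi_0(\omega,\omega,0)>0$. We can thus choose $\delta\in(0,1)$ and a small bounded neighbourhood $O$ of a point of $\operatorname{supp}F$ such that
$$
|\Phi_0(\omega,\omega',u)|\ge\delta\quad\text{and}\quad|k-k'|\le d^{-1/2}\qquad\text{for }\omega,\omega'\in O,\ 0\le u\le\delta .
$$

*Removing the directions.* Define
$$
\hat\pi_j(\omega,\omega')=\int e^{i(k-k')\cdot x}Y_j(e)\,d\pi,\qquad\Psi(z)=\Big|\int_Oe^{ik\cdot z}dF\Big|^2 .
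$$
Let $\|\cdot\|$ be the norm of $L^2(O\times O,F\otimes F)$. Because $\Psi\ge0$,
$$
\|\hat\pi_j\|^2=\iint\Psi(x-x')Y_j(e)Y_j(e')\,d\pi\,d\pi\le\|\hat\pi_0\|^2 .
$$
Moreover $\Psi(z)\ge F(O)^2\cos1$ for $|z|\le\sqrt d$. Hence $\|\hat\pi_0\|^2\ge c\sum_y\pi(Q_y)^2$.

The operator $P_s$ multiplies $e^{i(k-k')\cdot x}Y_j$ by $e^{-\kappa|k-k'|^2s/2}$. When $j\neq0$, it multiplies it by a further factor of at most $e^{-\beta_Ns/2}$. For $t-s\le\delta$, the square root of the inner double integral in (4.2) is therefore at least
$$
e^{-\kappa s}\big(\delta-Ce^{-\beta_Ns/2}\big)\|\hat\pi_0\| .
$$
Choose $s_0$ with $Ce^{-\beta_Ns_0/2}\le\delta/2$, and put $\tau=s_0+2$. Integrating over $s\in[s_0,s_0+1]$ and $t\in[s,s+\delta]$ proves (4.1). ∎

For $N>0$, let $R_t^\mu(N)$ be the $\mu_t$-mass lying outside the $\lfloor N\rfloor$ heaviest cubes $Q_y$.

**Corollary 4.2.** *For every probability measure $\mu$, every $t\ge0$ and every $N>0$,*
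$$
\mathbb E\sqrt{Z^\mu_t}-\mathbb E\sqrt{Z^\mu_{t+\tau}}\ge\frac aN\Big(\mathbb E\sqrt{Z^\mu_t}-2\,\mathbb E\sqrt{R^\mu_t(N)}\Big).
$$

*Proof.* Write $Z=Z_t^\mu$ and $R=R_t^\mu(N)\le Z$. Apply Proposition 4.1 to $\pi=\mu_t/Z$, conditionally on $\mathscr F_t$. The claim follows because, by the Cauchy–Schwarz inequality,
$$
N\sqrt Z\sum_y\pi(Q_y)^2\ge\sqrt Z\,(1-R/Z)^2\ge\sqrt Z-2\sqrt R .\qquad∎
$$

### 4.2. Duality in the plane

Let $d=2$. Let $\eta$ be the product of Lebesgue measure and the uniform probability measure on $\mathbb S$. Let $\rho$ be the restriction of $\eta$ to $Q_0\times\mathbb S$.

We use the reversibility of isotropic Brownian flows: for fixed $t$, the random maps $\phi_t$ and $\phi_t^{-1}$ have the same law ([9, Corollary 1.2.1]; see also [10, proof of Theorem 3.2]).

**Lemma 4.3.** *For all $t\ge0$ and $y\in\mathbb Z^2$, the variable $\eta_t(Q_y)$ has the same law as $Z_t^\rho$.*

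*Proof.* By translation invariance we may take $y=0$. For a matrix $G$, let $\mathsf n(G)$ be the average of $|Ge|$ over $e\in\mathbb S$. In dimension two, $|\det G|\,G^{-1}$ and $G$ have the same singular values. Therefore $|\det G|\,\mathsf n(G^{-1})=\mathsf n(G)$. The substitution $x'=\phi_t(x)$ gives
$$
e^{\gamma_1t}\eta_t(Q_0)=\int\mathbf 1_{Q_0}(\phi_t(x))\,\mathsf n(\nabla\phi_t(x))\,dx=\int_{Q_0}\mathsf n\big(\nabla(\phi_t^{-1})(x')\big)\,dx' .
$$
By reversibility, the last integral has the law of $e^{\gamma_1t}Z_t^\rho$. ∎

## 5. Proof of Theorem 2.1

We apply Corollary 4.2 twice. The first application shows that $Z_t^\rho\to0$. By duality, this means that $\eta_t$ is carried mostly by a sparse set of squares. The second application uses this sparseness to treat initial measures spread over the diffusive scale.

### 5.1. Extinction from a unit square

**Lemma 5.1.** *The function $\psi(t)=\mathbb E\sqrt{Z^\rho_t}$ decreases to $0$.*

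*Proof.* It is non-increasing because $\sqrt{Z^\rho}$ is a supermartingale. Suppose that its limit $\psi_\infty$ is positive.

By (3.4) and Chebyshev's inequality, $\mathbb ER^\rho_{j\tau}(Kj)\le C/K$ for all integers $j,K\ge1$. Fix $K$ with $2\sqrt{C/K}\le\psi_\infty/2$. Corollary 4.2 gives
$$
\psi(j\tau)-\psi((j+1)\tau)\ge\frac{a\psi_\infty}{2Kj}.
$$
The left side is summable in $j$ and the right side is not, a contradiction. ∎

### 5.2. Extinction from a diffusive box

For $T\in\{\tau,2\tau,\dots\}$, put $\mathsf B_y=\sqrt T\,Q_y$. Let $\varphi(T)$ be the supremum of $\mathbb E\sqrt{Z^\pi_{3T}}$ over all probability measures $\pi$ on $\mathsf B_0\times\mathbb S$.

**Lemma 5.2.** *We have $\varphi(T)\to0$ as $T\to\infty$.*

*Proof.* Let $\mu=\pi P_T$. Condition on the increments of $V$ during $[T,3T]$. Jensen's inequality and (3.4) give
$$
\mathbb E\sqrt{Z^\pi_{3T}}\le\mathbb E\sqrt{Z^\mu_{2T}} .
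$$
The heat kernels on $\mathbb R^2$ and $\mathbb S$ at time $T$ are bounded by $C/T$ and $C$ respectively. Hence $\mu\le(C/T)\eta$, and so $\mu_t\le(C/T)\eta_t$ for all $t$.

Fix $K,\varrho\ge1$ and $\delta>0$, and let $t\in[T,2T]$. At most $C\varrho^2T$ unit squares meet the disc of radius $\varrho\sqrt T$ about $0$. Call such a square $Q$ *heavy* if $\eta_t(Q)>K$, and *light* otherwise. We have three estimates.

1. By (3.4), the mean $\mu_t$-mass outside the disc is at most $C/\varrho^2$.
2. A light square satisfies $\eta_t(Q)\le\sqrt{K\eta_t(Q)}$. By Lemma 4.3, the light squares therefore have mean total $\mu_t$-mass at most $C\varrho^2\sqrt K\,\psi(T)$.
3. Since $\mathbb E\eta_t(Q)=1$, the event $E$ that there are more than $\delta T$ heavy squares has probability at most $C\varrho^2/(K\delta)$.

Outside $E$, the quantity $R_t^\mu(\delta T)$ is at most the mass outside the heavy squares. On $E$ we use $\mathbb E[\sqrt{Z_t^\mu}\,\mathbf 1_E]\le\mathbb P(E)^{1/2}$. This gives
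$$
\mathbb E\sqrt{R^\mu_t(\delta T)}\le\epsilon:=C\Big(\varrho^{-2}+\varrho^2\sqrt K\,\psi(T)\Big)^{1/2}+\frac{C\varrho}{\sqrt{K\delta}} .
$$

Now sum Corollary 4.2, with $N=\delta T$, over $t=T,T+\tau,\dots,2T-\tau$. We obtain
$$
1\ge\frac a{\delta\tau}\Big(\mathbb E\sqrt{Z^\mu_{2T}}-2\epsilon\Big).
$$
The constants do not depend on $\pi$, so $\varphi(T)\le\delta\tau/a+2\epsilon$. To finish, let $T\to\infty$, $K\to\infty$, $\varrho\to\infty$ and $\delta\to0$, in this order. ∎

### 5.3. Exponential decay

Let $\pi$ be a probability measure on $\mathsf B_0\times\mathbb S$. By (3.4), $\mathbb E\pi_{3T}(\mathsf B_y)\le Ce^{-c|y|^2}$, uniformly in $\pi$ and $T$. Therefore
$$
\sum_y\mathbb E\sqrt{\pi_{3T}(\mathsf B_y)}\le\sum_y\min\big\{\varphi(T),Ce^{-c|y|^2}\big\}.
$$
By Lemma 5.2 and dominated convergence, we can fix $T$ so that the right side is at most $1/2$.

Put $S(\mu)=\sum_y\sqrt{\mu(\mathsf B_y)}$, and split $\mu$ into its restrictions to the boxes $\mathsf B_y$. The map $\mu\mapsto\mu_{3T}$ is linear, the square root is subadditive, and the law of the flow is translation invariant. Hence
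$$
\mathbb ES(\mu_{3T})\le\tfrac12S(\mu).
$$
The Markov property then gives $\mathbb E\sqrt{W_{3jT}}\le2^{-j}S(\mu^M)$, and $S(\mu^M)<\infty$ because $M$ is compact.

By the maximal inequality for the supermartingale $\sqrt W$,
$$
\mathbb P\Big(\sup_{t\ge3jT}\sqrt{W_t}>j^22^{-j}\Big)\le j^{-2}S(\mu^M).
$$
The Borel–Cantelli lemma proves Theorem 2.1 with $\varepsilon=2\log2/(3T)$. ∎

## 6. Proof of Theorem 2.2

We weight the curve by a small power of its stretching and show that the resulting measure does not collapse to a point.

Let $\mu=\mu^M$ and $\theta\in(0,1)$. Write $\log J_t=\lambda t+N_t$, where $dN_t=e_t\cdot dA_t\,e_t$. Set
$$
w_t^{(\theta)}=e^{\theta N_t-\theta^2\beta_Lt/2},\qquad X_t=\int w_t^{(\theta)}d\mu .
$$
Let $\langle\cdot\rangle_t$ denote the average over two independent points $\zeta_t,\zeta_t'$ whose starting points have law $w_t^{(\theta)}d\mu/X_t$.

By (3.6), $d\langle X\rangle=\theta^2X_t^2\langle\Gamma\rangle_t\,dt$, and $|\Gamma|\le\beta_L$. A continuous martingale whose bracket is $O(t)$ is almost surely $o(t)$. Hence
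$$
\log X_t=-\frac{\theta^2}2\int_0^t\langle\Gamma\rangle_s\,ds+o(t).
$$
Jensen's inequality gives $(L_t/L_0)^\theta\ge\int J_t^\theta\,d\mu$. Therefore
$$
\log L_t\ge\lambda t+\frac\theta2\int_0^t\langle\beta_L-\Gamma\rangle_s\,ds+o(t).\tag{6.1}
$$

*An energy estimate.* Fix $0<p<\min(1,2\lambda/\beta_L)$, and put $h(r)=1+r^{-p}$. The function $r^p\mathcal Ar^{-p}$ is bounded, and it tends to $p^2\beta_L/2-p\lambda<0$ as $r\to0$. Thus $\mathcal Ah\le-2c_1h+C$ for some $c_1>0$.

The process $w_t^{(\theta)}w_t'^{(\theta)}h(r_t)$ has drift
$$
w_t^{(\theta)}w_t'^{(\theta)}\big(\mathcal Ah+\theta(\Theta+\Theta')h'+\theta^2\Gamma h\big)\le w_t^{(\theta)}w_t'^{(\theta)}\big((C\theta-2c_1)h+C\big).
$$
Here we used $|\Theta|+|\Theta'|\le Cr$ and $r|h'|\le h$. The drift and the diffusion coefficient are both bounded in absolute value by a constant times the process. So its $L^2$ norm is at most $e^{Ct}h(r_0)$, which is $\mu\otimes\mu$-integrable because $p<1$.

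We may therefore integrate over the two starting points by the stochastic Fubini theorem. The integral equals $X_t^2\mathcal E_t$, where $\mathcal E_t=\langle h\rangle_t\ge1$. Choose $\theta$ small enough, depending only on $b$. Itô's formula then gives
$$
d\log\mathcal E_t\le\big(-c_1+C/\mathcal E_t\big)\,dt+d\mathcal M_t,
$$
where $\mathcal M$ is a martingale with bracket $O(t)$. Since $\log\mathcal E_t\ge0$, there is a constant $K$ such that
$$
\liminf_{t\to\infty}\frac1t\int_0^t\mathcal E_s^{-1}ds\ge\frac2K\qquad\text{almost surely.}
$$
The set of times at which $\mathcal E_s\le K$ thus has lower density at least $1/K$. At these times, Markov's inequality gives $\langle\mathbf 1_{\{r\ge r_*\}}\rangle_s\ge1/2$, where $r_*=(2K)^{-1/p}$.

*Decorrelation at positive distance.* Since $\int g^2dF=\int g'^2dF=\beta_L$, formula (3.6) gives
$$
\beta_L-\Gamma\ge\frac12\int g^2\big(1-|\cos(k\cdot z)|\big)\,dF\ge\frac14\int g^2\sin^2(k\cdot z)\,dF .
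$$
The right side is continuous in $(z,e)$. It is positive for $z\ne0$, because the $k$-marginal of $F$ charges no hyperplane. It tends to $\beta_L/8$ as $|z|\to\infty$, uniformly in $e$. Indeed, $\nabla^2b\to0$ at infinity, since $b\to0$ and $\nabla^3b$ is bounded.

Hence $\beta_L-\Gamma\ge c_2>0$ on $\{r\ge r_*\}$, and $\beta_L-\Gamma\ge0$ everywhere. Now (6.1) proves the theorem with $\varepsilon=\theta c_2/(4K)$. ∎

## 7. Proof of Theorems 2.3 and 2.4

### 7.1. A criterion for regular growth

The conditional second moment argument below parallels that of Dimitroff and Scheutzow [10] for $d$-dimensional volume.

**Lemma 7.1.** *Let $0<p<m$, and assume $\mathcal Ar^{-p}\le0$. Suppose that a $C^2$ function $H$ on $\{z\ne0\}$ satisfies*
$$
1\le H\le C(1+r^{-p}),\qquad\mathcal GH\le0 .
$$
*Then $m$-volumes grow regularly.*

*Proof.* For a probability measure $\mu$, put $I(\mu)=\iint(1+|x-x'|^{-p})\,d\mu\,d\mu$. The process $w_tw_t'H$ is a positive supermartingale, so
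$$
\sup_t\mathbb E(Z_t^\mu)^2\le CI(\mu).
$$
If $I(\mu)<\infty$, then $Z^\mu$ converges almost surely and in $L^2$. By the Cauchy–Schwarz inequality, its limit is positive with probability at least $1/(CI(\mu))$. This applies to $\mu=\mu^M$, because $p<m$.

Let $\tilde\mu_j$ be the unweighted image of $\mu^M$ at time $j$. Since $\mathcal Ar^{-p}\le0$, we have $\mathbb EI(\tilde\mu_j)\le I(\mu^M)$. By Fatou's lemma, $\liminf_jI(\tilde\mu_j)<\infty$ almost surely.

Also $\mu^M_j\ge(\min_Mw_j)\,\tilde\mu_j$, and this minimum is positive. The Markov property gives
$$
\mathbb P(W_\infty>0\mid\mathscr F_j)\ge\frac1{CI(\tilde\mu_j)} .
$$
The left side tends to $\mathbf 1_{\{W_\infty>0\}}$ by Lévy's zero–one law. Hence $W_\infty>0$ almost surely, and $t^{-1}\log L_t\to\gamma_m$ almost surely.

Finally, $\int\log w_t\,d\mu^M\le\log W_t\le W_t$. So $t^{-1}\log W_t$ is bounded in $L^2$ for $t\ge1$, which gives convergence in $L^1$. ∎

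### 7.2. Proof of Theorem 2.3

Put $p=m/2$. Let $\bar\Gamma(r)$ be the supremum of $|\Gamma|$ over all $\Pi,\Pi'$ and $|z|=r$. This function is bounded and continuous.

**Lemma 7.2.** *Assume A2 or $m=1$. If $d$ exceeds an absolute constant, then*
$$
(p+2)D_L\le\tfrac23\Sigma,\qquad r|\Theta|\le\tfrac1{20}\Sigma,\qquad r^2|\Gamma|\le\tfrac p{10}\Sigma,\qquad\int_0^\infty r\,\bar\Gamma(r)\,dr<\infty .
$$

*Proof.* All constants in this proof are absolute. The quantities $D_L,\Sigma,\Theta,\Gamma$ are linear in $F$, and the assertions are invariant under dilations. It therefore suffices to treat one shell of mass one with $|k|=1$. Write $\mathsf E$ for the average over this shell.

Put $y=\sqrt d\,k\cdot\hat z$ and $s=r/\sqrt d$, so that $k\cdot z=sy$. The density of $y$ is proportional to $(1-y^2/d)_+^{(d-3)/2}$. For $d\ge13$, this density is at least $c$ on $[-1,1]$. The density and its first three derivatives are also bounded by $Ce^{-cy^2}$. In particular,
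$$
\Sigma\ge c\min(s^2,1).\tag{7.1}
$$

Let $G$ be one of $gg'$, $(n\cdot\hat z)g$ and $(n\cdot\hat z)^2$. Averaging $G$ over $n$ gives a polynomial of degree at most four in $k$. So $\mathsf E[G\mid y]$ is a polynomial of degree at most four in $y$. By the lower bound on the density, its coefficients are at most $C\,\mathsf E|G|$ in absolute value.

We use Taylor's formula for $s\le1$, and three integrations by parts for $s\ge1$. This gives
$$
\begin{aligned}
|\mathsf E[G\cos sy]|&\le C(1+s)^{-3}\,\mathsf E|G|,\\
|\mathsf E[G\sin sy]|&\le C\min(s,s^{-1})\,\mathsf E|G|,\\
|\mathsf E[G(1-\cos sy)]|&\le C\min(s^2,1)\,\mathsf E|G| .
\end{aligned}
$$

For a solenoidal shell, $\mathsf Eg^2\le m/(d(d-1))$. For a potential shell with $m=1$, $\mathsf Eg^2=3/(d(d+2))$. In both cases $\mathsf Eg^2\le3m/d^2$ and $\mathsf E(n\cdot\hat z)^2=1/d$. The Cauchy–Schwarz inequality gives
$$
r^2|\Gamma|\le\frac{Cm}d\,\frac{s^2}{(1+s)^3},\qquad r|\Theta|\le\frac C{\sqrt d}\min(s^2,1).
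$$
Together with (7.1), these bounds prove the last three assertions for large $d$.

For the first assertion, a solenoidal shell has $D_L\le\Sigma/(d-1)$, which suffices for $d\ge13$. A potential shell has $D_L\le C\Sigma/d$, and in that case $p=1/2$. ∎

By (3.5), (3.7) and Lemma 7.2, we have $\mathcal Ar^{-p}\le0$ and
$$
\mathcal Gr^{-p}\le-\tfrac p{10}\,\Sigma\,r^{-p-2}.\tag{7.2}
$$

We need a supersolution that is also bounded below. Put
$$
h(r)=1+\frac2{p\kappa}\int_0^\infty\min(1,t/r)^p\,t\,\bar\Gamma(t)\,dt .
$$
This function is bounded and decreases to $1$. It satisfies $h''=-(p+1)h'/r-2\bar\Gamma/\kappa$. Therefore
$$
\mathcal Gh=\frac{|h'|}r\Big((p+2)D_L-\Sigma-r(\Theta+\Theta')\Big)-\frac2\kappa D_L\bar\Gamma+\Gamma h\le\bar\Gamma\Big(h-\frac{2D_L}\kappa\Big).
$$
The right side is bounded. Since $D_L\to\kappa$ at infinity, it is non-positive for $r\ge r_1$, say. On $(0,r_1]$, the right side of (7.2) is at most $-c$.

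Hence $H=h+Kr^{-p}$ satisfies the hypotheses of Lemma 7.1 for large $K$. This proves Theorem 2.3. ∎

### 7.3. The linear flow

From now on assume A3, $d\ge3$ and $m\in\{1,d-1\}$. Then
$$
\beta_L=1,\qquad\beta_N=\frac{d+1}{d-1},\qquad\lambda=\frac d2,\qquad2\gamma_m=d+1 .
$$

If $m=1$, put $\varsigma=1$ and let $v_t$ be the transported tangent vector, so that $dv=dA\,v$. If $m=d-1$, put $\varsigma=-1$ and let $v_t=(\nabla\phi_t)^{-\top}v_0$ be the transported conormal. Then $dv=-dA^\top v$, because $dA\,dA=0$ under A2. In both cases $J_t=|v_t|$ if $|v_0|=1$. Let $e,f$ be the directions of the vectors $v,v'$ attached to the two points.

By (3.2), $-A^\top$ has the same law as $A$. Separating the one-point terms in Itô's formula gives
$$
\mathcal G=\tfrac{\beta_N}2(\Delta_e+\Delta_f)+\mathcal K .
$$
Here, with summation over repeated indices,
$$
|v||v'|\,\mathcal KH=\Big(D^{ij}\partial_i\partial_j+\partial_kD^{ij}\,\partial_i(R_{jk}+R'_{jk})+\partial_k\partial_lD^{ij}\,R_{ik}R'_{jl}\Big)\big(|v||v'|H\big).\tag{7.3}
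$$
In this formula $R_{jk}=v_k\partial_{v_j}$ if $\varsigma=1$, and $R_{jk}=-v_j\partial_{v_k}$ if $\varsigma=-1$. The operators $R'_{jk}$ act in the same way on $v'$.

Since $n\perp k$, the function $g=\varsigma(n\cdot e)(k\cdot e)$ is a spherical harmonic of degree two. So $\frac{\beta_N}2\Delta_eg=-d\beta_Ng$. For $h=r^{-p}$, define the corrector
$$
\chi=\frac1{d\beta_N}\Big((\Theta+\Theta')h'+\tfrac12\Gamma h\Big).
$$
By (3.5) and (3.6), it satisfies the exact identity
$$
\mathcal G(h+\chi)=\mathcal Ah+\mathcal K\chi .\tag{7.4}
$$

Let $D_*$ be the quadratic Taylor polynomial of $D$ at $0$. It does not depend on $\nu$. A star will mark objects computed from $D_*$ in place of $D$. Thus $\mathcal G_*$ describes the linear flow, in which one matrix Brownian motion $A$ drives $z$, $v$ and $v'$. Identity (7.4) also holds with stars.

**Lemma 7.3.** *There are $p\in(\frac12,1)$ and $c>0$, depending only on $d$, such that*
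$$
h+\chi_*\ge ch,\qquad\mathcal G_*(h+\chi_*)\le-ch .
$$

*Proof.* After division by $h$, both left sides are continuous in $(p,\hat z,e,f)$. By compactness, it suffices to prove strict inequalities for $p=1$.

From here on, write
$$
u=e\cdot f,\quad x=e\cdot\hat z,\quad y=f\cdot\hat z,\quad s=x^2+y^2,\quad q=\frac d{d-1},\quad P(u)=q\Big(u^2-\frac1d\Big).
$$
We shall use the inequalities
$$
s-2uxy\le1-u^2,\qquad uxy\ge-\tfrac18,\qquad s\le1+|u| .\tag{7.5}
$$
The first says that the Gram determinant of $e,f,\hat z$ is non-negative. If $uxy=-t^3<0$, it gives $3t^2+2t^3\le1$ by the arithmetic–geometric mean inequality, which proves the second. The third holds because $1+|u|$ is the largest eigenvalue of $ee^\top+ff^\top$.

Let $S=(A+A^\top)/2$. By (3.2),
$$
d\langle S_{ik},S_{jl}\rangle=\Big(\tfrac q2(\delta_{ij}\delta_{kl}+\delta_{il}\delta_{jk})+(1-q)\delta_{ik}\delta_{jl}\Big)dt .
$$
In the linear flow,
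$$
d\log|z|=\hat z\cdot dS\,\hat z+\tfrac d2\,dt,\qquad d\log|v|=\varsigma\,e\cdot dS\,e+\tfrac d2\,dt,
$$
$$
d(v\cdot v')=2\varsigma\,v\cdot dS\,v'+(d+2)\,v\cdot v'\,dt .
$$
If $\varsigma=1$, the last equation also holds with $z$ in place of $v'$. If $\varsigma=-1$, the product $v\cdot z$ is constant.

It follows that $\Gamma_*=P(u)$ and $\Theta_*=\varsigma rP(x)$. Hence
$$
h+\chi_*=\frac{\mathsf c+u^2-2\varsigma s}{2(d+1)\,r},\qquad\text{where }\mathsf c=2d+2+\frac{4\varsigma-1}d .
$$
This is positive, because $\mathsf c>4$.

For a function $\Xi(u,x,y)$, put $\mathcal T[\Xi]=q^{-1}r\,\mathcal G_*(\Xi/r)$. Set $\mathsf a=(d^2+3-4\varsigma)/(2d)$. Apply Itô's formula to
$$
\frac{|v||v'|}{|z|},\qquad\frac{(v\cdot v')^2}{|v||v'||z|},\qquad\frac{(v\cdot z)^2|v'|}{|v||z|^3},
$$
and subtract the rate $2\gamma_m=d+1$. This gives
$$
\begin{aligned}
\mathcal T[1]&=1-\mathsf a+u^2-\varsigma s,\\
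\mathcal T[u^2]&=2-(1+\mathsf a)u^2+u^4+\varsigma(u^2s-4uxy),\\
\mathcal T[s]&=\begin{cases}4-(5+\mathsf a+u^2)s+8uxy+3(x^2-y^2)^2,&\varsigma=1,\\[2pt]
\big(7-\frac{5d}2-\frac7{2d}-u^2\big)s-3(x^2-y^2)^2,&\varsigma=-1.\end{cases}
\end{aligned}
$$
It remains to show that $E:=\mathcal T[\mathsf c+u^2-2\varsigma s]$ is negative.

*The case $\varsigma=1$.* Dropping the term $-6(x^2-y^2)^2$, we have
$$
E\le-6-\mathsf c(\mathsf a-1)+(\mathsf c-1-\mathsf a)u^2+u^4+\Big(8-d-\frac4d+3u^2\Big)s-20uxy .
$$
The coefficient of $s$ is at most $7$. By (7.5), $7s-20uxy\le7-7u^2+\frac34$. So
$$
E\le\tfrac74-\mathsf c(\mathsf a-1)+(\mathsf c-8-\mathsf a)u^2+u^4 .
$$
This bound is convex in $u^2$, so it suffices to check the two endpoints. At $u=0$ it is at most $-\frac54$, since $\mathsf c\ge9$ and $\mathsf a\ge\frac43$. At $u^2=1$ it equals $\mathsf c(2-\mathsf a)-\mathsf a-\frac{21}4$. This is $-\frac7{12}$ for $d=3$ and $-\frac{185}{32}$ for $d=4$. For $d\ge5$ it is negative because $\mathsf a>2$.

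*The case $\varsigma=-1$.* In the same way,
$$
E\le2-\mathsf c(\mathsf a-1)+(\mathsf c-1-\mathsf a)u^2+u^4+\Big(16-3d-\frac{12}d-3u^2\Big)s+4uxy .
$$
Put $t=|u|$. We use $16-3d-12/d\le3$ and $2|xy|\le s\le1+t$ to obtain
$$
E\le2-\mathsf c(\mathsf a-1)+(\mathsf c-2-\mathsf a)t^2+\big(3+5t-3t^3+t^4\big).
$$
Here $\mathsf c-2-\mathsf a=\frac{3d}2-\frac{17}{2d}>0$, and the last bracket is increasing on $[0,1]$. The maximum is therefore attained at $t=1$, where it equals $6-\mathsf a-\mathsf c(\mathsf a-2)$. Since $\mathsf a\ge\frac83$ and $\mathsf c\ge\frac{19}3$, this is at most $-\frac89$. ∎

### 7.4. Proof of Theorem 2.4

Set
$$
\vartheta(r)=\int\min(1,\ell^2/r^2)\,\nu(d\ell)\in(0,1].
$$
For $b_0$ we have $D_L=1-e^{-r^2/2}$. Under A2, $(d-1)D_N=(d-1)D_L+rD_L'$. So for $h=r^{-p}$ with $\frac12<p<1$,
$$
\mathcal Ah=-ph\int\Big((d-2-p)\frac{1-e^{-r^2/2\ell^2}}{r^2/\ell^2}+e^{-r^2/2\ell^2}\Big)\nu(d\ell)\le-c\,\vartheta h .\tag{7.6}
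$$

It is enough to find such a $p$ and a function $H_0$ with
$$
0\le H_0\le Ch,\qquad\mathcal GH_0\le-c\,\vartheta h .\tag{7.7}
$$
Indeed, A3 gives $|\mathcal G1|=|\Gamma|\le C_\nu\min(1,r^{-3})$, while $\vartheta h\ge c_\nu\min(1,r^{-3})$. So Lemma 7.1 applies to $H=1+KH_0$ for large $K$.

*Proof of (7.7) under (2.1).* Take $p$ from Lemma 7.3, and let $H_0=h+\chi$. The constants in this step depend only on $d$. For $0\le j\le4$, we claim that
$$
r^{j-2}|\nabla^jD|\le C\vartheta,\qquad r^{j-2}\big|\nabla^jD-\vartheta\,\nabla^jD_*\big|\le C\int\min\Big(\frac r\ell,\frac\ell r\Big)^2\nu(d\ell)\le C\varepsilon_d .
$$
For a single scale $\ell\ge r$, the first two inequalities follow from Taylor's formula. For $\ell\le r$, they follow from the Gaussian decay of $b_0$. They are preserved by integration against $\nu$. The last inequality follows from (2.1) by a dyadic decomposition.

By (7.3), the ratios $\chi/h$ and $\mathcal Ah/h$ are linear forms in the quantities $r^{j-2}\nabla^jD$, and $\mathcal K\chi/h$ is a quadratic form in them. All these forms have bounded coefficients. Therefore $|\mathcal K\chi|\le C\vartheta^2h$, and
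$$
|\chi-\vartheta\chi_*|+|\mathcal Ah-\vartheta\mathcal A_*h|+|\mathcal K\chi-\vartheta^2\mathcal K_*\chi_*|\le C\varepsilon_dh .
$$
In particular, $H_0$ differs from $(1-\vartheta)h+\vartheta(h+\chi_*)$ by at most $C\varepsilon_dh$. Lemma 7.3 then gives $0\le H_0\le Ch$ if $\varepsilon_d$ is small.

By (7.4) and (7.6), $\mathcal GH_0\le(-c\vartheta+C\vartheta^2)h$. This proves (7.7) wherever $\vartheta\le\vartheta_0$, for a constant $\vartheta_0>0$ depending only on $d$.

Where $\vartheta>\vartheta_0$, we use (7.4) with and without stars. Since $\mathcal A_*h=-\frac12p(d-p)h$, Lemma 7.3 gives
$$
\mathcal GH_0\le\vartheta\Big((1-\vartheta)\mathcal A_*h+\vartheta\,\mathcal G_*(h+\chi_*)\Big)+C\varepsilon_dh\le(-c\vartheta+C\varepsilon_d)h .
$$
Taking $\varepsilon_d\le c\vartheta_0/(2C)$ completes the proof of (7.7).

*Proof of (7.7) for $d\ge8$ and arbitrary $\nu$.* Take $p=9/10$ and $H_0=h$. For $b=b_0$, differentiation gives $\Theta=\varsigma re^{-r^2/2}P(x)$ and
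$$
(d-1)e^{r^2/2}\,\Gamma=du^2-1+r^2(s-u^2-d\,uxy)+r^4(uxy-x^2y^2).
$$
By (7.5), the coefficient of $r^2$ is at most $(d+6)/8$. The coefficient of $r^4$ is at most $1/4$. Hence
$$
\Gamma\le e^{-r^2/2}\Big(1+\frac{r^2}4+\frac{r^4}{28}\Big).
$$
Now use (3.5), (7.6) and $|P|\le1$. Since $(e^{r^2/2}-1)/r^2\ge\frac12+\frac{r^2}8+\frac{r^4}{48}$, we get
$$
\frac{\mathcal Gh}h\le e^{-r^2/2}\Big(2+\frac{r^2}4+\frac{r^4}{28}\Big)-p(d-2-p)\frac{1-e^{-r^2/2}}{r^2}\le\big(4-p(d-2-p)\big)\frac{1-e^{-r^2/2}}{r^2} .
$$
For $d\ge8$ we have $p(d-2-p)\ge4.59>4$. Rescaling by $\ell$ and integrating against $\nu$ gives (7.7). This completes the proof of Theorem 2.4. ∎

## References

1. G. K. Batchelor. The effect of homogeneous turbulence on material lines and surfaces. *Proc. R. Soc. Lond. A* **213** (1952).
2. P. Baxendale and G. Dimitroff. Uniform shrinking and expansion under isotropic Brownian flows. *J. Theoret. Probab.* **22** (2009). arXiv:0901.4414.
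3. P. Baxendale and T. E. Harris. Isotropic stochastic flows. *Ann. Probab.* **14** (1986).
4. Q. Berger, F. Caravenna and N. Turchi. Strong disorder for stochastic heat flow and 2D directed polymers. arXiv:2508.02478.
5. E. Bolthausen. A note on the diffusion of directed polymers in a random environment. *Comm. Math. Phys.* **123** (1989).
6. P. Carmona and Y. Hu. On the partition function of a directed polymer in a Gaussian random environment. *Probab. Theory Related Fields* **124** (2002).
7. F. Comets, T. Shiga and N. Yoshida. Directed polymers in a random environment: path localization and strong disorder. *Bernoulli* **9** (2003).
8. F. Comets and V. Vargas. Majorizing multiplicative cascades for directed polymers in random media. *ALEA* **2** (2006).
9. G. Dimitroff. *Some properties of isotropic Brownian and Ornstein–Uhlenbeck flows.* PhD thesis, TU Berlin, 2006.
10. G. Dimitroff and M. Scheutzow. Dispersion of volume under the action of isotropic Brownian flows. *Stochastic Process. Appl.* **119** (2009). arXiv:0811.0276.
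11. I. Grama, S. Mentemeier and H. Xiao. The extremal position of a branching random walk on the general linear group. arXiv preprint, 2022.
12. H. Kunita. *Stochastic Flows and Stochastic Differential Equations.* Cambridge University Press, 1990.
13. H. Lacoin. New bounds for the free energy of directed polymers in dimension 1+1 and 1+2. *Comm. Math. Phys.* **294** (2010).
14. Y. Le Jan. On isotropic Brownian motions. *Z. Wahrsch. Verw. Gebiete* **70** (1985).
15. Y. Le Jan and O. Raimond. Integration of Brownian vector fields. *Ann. Probab.* **30** (2002).
16. D. R. Lester and M. Dentz. Line stretching in random flows. arXiv:2504.17982.
17. T. M. Liggett. *Interacting Particle Systems.* Springer, 1985.
18. S. Vadlamani and R. J. Adler. Global geometry under isotropic Brownian flows. *Electron. Commun. Probab.* **11** (2006), 182–192.
19. A. M. Yaglom. Some classes of random fields in $n$-dimensional space, related to stationary random processes. *Theory Probab. Appl.* **2** (1957).
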